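# The Identifying Power of Completeness in Proximal Causal Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what two proxies for an unobserved confounder reveal about a causal effect. The standard nonparametric identification theorems combine completeness with the existence of a bridge function, that is, an exact solution to an observable integral equation. We show that the existence condition cannot be removed. Under the basic exclusion restrictions and completeness, a counterfactual mean is point identified when an outcome bridge exists. Otherwise its identified set is the entire no-assumptions interval. For a generic distribution of the data, this interval remains the identified set even if one imposes the full proximal graph, strict overlap, and completeness for both proxies. We also find the sharp identified set when the latent densities are continuous, bounded and bounded away from zero. The proofs solve an observable instrument equation approximately and then modify the confounder, with the data held fixed, so that the solution works at the latent level. In a simple probit model satisfying all the completeness conditions, not even the sign of the average treatment effect is identified.

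**Keywords:** Proximal Causal Inference; Completeness; Bridge Functions; Partial Identification.

**JEL classification:** C14; C21; C26.

## 1 Introduction

Proximal causal inference has an attractive premise: two noisy proxies can stand in for an unobserved confounder, with no parametric model of how they measure it. The basic theorem, due to Miao, Geng and Tchetgen Tchetgen (2018), rests on two kinds of conditions. One is completeness, which says that a proxy responds to all variation in the confounder. The other is that an observable integral equation has an exact solution, called a bridge function. Existence of a bridge is either assumed outright or deduced from a summability condition on singular values, usually presented as technical. To our knowledge, it has not been determined whether causal effects remain identified without it. This paper answers that question.

Our starting point is Escanciano and Li (2021). They show that the best linear approximation to a structural regression is an ordinary instrumental variables (IV) estimand whenever the equation $E[h(Z)\mid X]=X$ has a solution. By Severini and Tripathi (2012), solvability is necessary for regular estimation. Neither the structural function nor $h$ needs to be identified. In that problem, exact solvability governs the precision of estimation, while approximate solvability already gives identification. One might expect bridge equations to behave in the same way.

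Our main result is that they do not. Suppose the outcome bridge would be unique if it existed. If it does not exist, then every value inside the no-assumptions bounds of Manski (1990) is generated by a confounder that reproduces the data exactly and satisfies the basic exclusion restrictions, strict overlap and completeness. Thus the usual sufficient condition is also necessary, and there is no intermediate case.

Two further results allow for stronger assumptions. For a generic distribution of the data, the no-assumptions bounds remain sharp under the full proximal graph with completeness for both proxies in both treatment arms. When the latent densities are also required to be regular, we characterize the sharp identified set of a counterfactual mean under the graph, whether or not the data are generic.

The proofs apply an instrument equation, similar in form to that of Escanciano and Li, to the confounder itself. Completeness holds exactly when each latent class has an approximate instrument. We show how to turn an approximate solution of an observable equation into such an instrument without changing the distribution of the data.

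The paper relates to two literatures. The first is on proximal identification. Kuroki and Pearl (2014) treat discrete and linear models. Miao et al. (2018), Deaner (2018) and Cui et al. (2024) give nonparametric results based on outcome and treatment bridges. Kallus, Mao and Uehara (2021) replace completeness by the existence of both bridges at the latent level. Zhang et al. (2023) and Bennett et al. (2022) remove uniqueness of the bridge but keep existence. Ghassami et al. (2023) obtain bounds without completeness, under other restrictions on the latent structure. Shen et al. (2026) develop inference on functionals that remain defined when the equations have no solution. Our question is instead what the causal model itself identifies in that event.

The second literature is on completeness. Canay, Santos and Shaikh (2013) use fine perturbations of a distribution to show that completeness cannot be tested. Andrews (2017) and Chen et al. (2014) show that it is generic. We borrow the use of oscillating perturbations from this line of work. Those arguments change the distribution of the observables, whereas a result on identified sets must preserve it exactly.

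Section 2 sets out the model and the sufficient conditions. Section 3 proves their necessity, Section 4 derives sharp bounds, and Section 5 gives two examples. Appendix A contains notation and preliminary results, and Appendix B the main proofs.

## 2 Proximal Identification

### 2.1 The Model

We observe a binary treatment $A$, an outcome $Y=Y(A)$, an outcome proxy $W$ and a treatment proxy $Z$. The potential outcomes take values in a compact set $\mathcal Y\subset\mathbb R$ with endpoints $\underline y<\bar y$. The proxies take values in compact metric spaces. We omit covariates; with discrete covariates the results apply within each cell.

Fix probability measures $\nu_Y,\nu_W,\nu_Z$ with full support on these spaces, and let $\nu_A$ be uniform on $\{0,1\}$. Densities and $L_2$ spaces of observables refer to these measures.

**Assumption 1:** $\nu_Z$ has no atoms, and $(Y,W,Z,A)$ has a continuous, strictly positive density $p$.

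A *structure* is a distribution of $(U,Y(0),Y(1),W,Z,A)$, where the confounder $U$ takes values in some standard Borel space. The parameters of interest are $\theta_a=E[Y(a)]$. Their identified set consists of the values taken over all structures that generate $p$ and satisfy the stated assumptions.

**Assumption 2:** For some $\epsilon>0$, $\epsilon\le P(A=1\mid U)\le1-\epsilon$ a.s.

**Assumption 3:** $W\perp(Z,A)\mid U$, and $E[Y(a)\mid U,Z,A]=E[Y(a)\mid U]$ for $a=0,1$.

**Assumption 3G:** $(Y(0),Y(1),W)\perp(Z,A)\mid U$.

**Assumption 4($a$):** If $g\in L_2(U)$ and $E[g(U)\mid Z,A=a]=0$ a.s., then $g(U)=0$ a.s.

**Assumption 5:** If $g\in L_2(U)$ and $E[g(U)\mid W]=0$ a.s., then $g(U)=0$ a.s.

Assumption 3 contains the exclusion restrictions used in the standard identification proofs. For binary $Y$ it implies the conditional independence assumptions of Miao et al. (2018) and Cui et al. (2024). Assumption 3G is stronger. It corresponds to the usual proximal graph, in which $Z$ may affect $A$ and $W$ may affect $Y$.

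Assumptions 4($a$) and 5 are the two completeness conditions. Under Assumptions 2 and 3, Assumption 5 is equivalent to its version within either arm: multiply $g(U)$ by $P(A=a\mid U)$.

Our benchmark is the open no-assumptions interval
$$
I_a=\big\{E[Y1(A=a)]+\mu\,P(A\neq a):\ \underline y<\mu<\bar y\big\}.
$$

### 2.2 Identification from Bridge Functions

Define two observable null spaces,
$$
\begin{aligned}
\mathcal N_a&=\{f\in L_2(Y,W):E[f(Y,W)\mid Z,A=a]=0\},\\
\mathcal M&=\{\ell\in L_2(Z,A):E[\ell(Z,A)\mid W]=0\}.
\end{aligned}
$$
An *outcome bridge* for arm $a$ is an $h\in L_2(W)$ such that
$$
E[Y-h(W)\mid Z,A=a]=0. \tag{1}
$$
A *treatment bridge* is a $q\in L_2(Z)$ such that $E[1(A=a)q(Z)\mid W]=1$. An outcome bridge gives a nonzero element of $\mathcal N_a$, and a treatment bridge gives a nonzero element of $\mathcal M$.

**Proposition 2.1.** *Let Assumptions 1–3 hold. Then $\theta_a\in I_a$. Moreover:*

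*(i) Under Assumption 4($a$), any outcome bridge satisfies $\theta_a=E[h(W)]$.*

*(ii) Under Assumption 5, any treatment bridge satisfies $\theta_a=E[1(A=a)q(Z)Y]$.*

*(iii) Under Assumptions 3G and 4($a$), suppose $f_k\in\mathcal N_a$, $h_k\in L_2(W)$ and $f_k(y,w)+h_k(w)\to y$ in $L_2$. Then $\theta_a=\lim_kE[h_k(W)]$.*

Parts (i) and (ii) are the results of Miao et al. (2018) and Cui et al. (2024). Part (iii) is a simple extension of (i), and Section 5.2 shows that it is strictly more general. Its hypothesis requires exact elements of $\mathcal N_a$, so it is much stronger than approximate solvability of (1).

## 3 Necessity of Bridge Functions

### 3.1 The Outcome Bridge

We say that $W$ is *complete in arm $a$* if $\mathcal N_a$ contains no nonzero function of $w$ alone. This is the standard condition for (1) to have at most one solution.

**Theorem 3.1.** *Let Assumption 1 hold and let $W$ be complete in arm $a$. Impose Assumptions 2, 3 and 4($a$).*

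*(i) If an outcome bridge $h$ exists, every structure generating $p$ has $\theta_a=E[h(W)]$.*

*(ii) If no outcome bridge exists, the identified set of $\theta_a$ is $I_a$.*

Part (ii) holds however strongly the proxies are associated, and however small the residual in (1) can be made. It also shows that failure of (1) does not refute the model. The data are then compatible with the model, but the model says nothing beyond the range of the outcome.

### 3.2 Completeness for Both Proxies

One may hope to recover identification by using the full graph and both completeness conditions. The next result rules this out unless the data satisfy an exact moment relation.

**Theorem 3.2.** *Let Assumption 1 hold, let $\nu_W$ have no atoms, and suppose*
$$
\mathcal N_0=\mathcal N_1=\{0\},\qquad \mathcal M=\{0\}. \tag{2}
$$
*Under Assumptions 2, 3G, 4(0), 4(1) and 5, the identified set of $(\theta_0,\theta_1)$ is $I_0\times I_1$. In particular, the identified set of $\theta_1-\theta_0$ is an open interval of length $\bar y-\underline y$ that contains zero.*

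The condition $\mathcal M=\{0\}$ implies that (1) can be solved up to an arbitrarily small mean square error in each arm. Theorem 3.2 therefore applies precisely where approximate bridges are plentiful. Its hypothesis is also typical in the topological sense.

**Proposition 3.3.** *Let $\nu_W$ and $\nu_Z$ have no atoms. Among the densities satisfying Assumption 1, with the uniform norm, those satisfying (2) contain a dense $G_\delta$ set.*

**Remark 3.1.** With Assumption 3 in place of 3G, the first condition in (2) can be weakened. It suffices that, in each arm, $W$ is complete and no outcome bridge exists. This follows from Lemma A3.

### 3.3 The Construction

The confounders we construct take countably many values. For such a $U$, Assumption 5 holds if, for every class $j$, the instrument equation
$$
E[h(W)\mid U]=1(U=j) \tag{3}
$$
can be solved up to an arbitrarily small mean square error. Taking expectations given $(Z,A)$ leads to
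$$
E[h(W)\mid Z,A]=P(U=j\mid Z,A). \tag{4}
$$
The operator in (4) is observable, and it has dense range when $\mathcal M=\{0\}$.

Start from any structure with the desired causal effect, and let $h_0$ approximately solve (4). Its residual $c(U)$ in (3) may be large, but $E[c(U)\mid Z,A]$ is small. By introducing a few latent classes of small probability, we make this conditional mean exactly zero.

We then add $\tau c(U)s(W)$ to the conditional density of the outcomes and $W$ given $U$. Here $\tau$ is small and $s$ oscillates rapidly between $\pm1$. The data do not change, because $E[c(U)\mid Z,A]=0$. However, $s(W)/\tau$ now has conditional mean close to $c(U)$, so $h_0+s/\tau$ approximately solves (3). Repeating this step for all classes and both proxies produces a complete structure in the limit.

## 4 Sharp Bounds

Theorem 3.2 covers trivial null spaces. Under Assumption 3G, a nontrivial $\mathcal N_a$ can be informative even without a bridge. We now determine exactly how informative, under a regularity condition on the latent densities. We take $a=1$; the other arm is symmetric.

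**Assumption 6:** Given $U=u$, the pair $(Y(1),W)$ has a density that is continuous in $(y,w)$, and is bounded above and away from zero uniformly in $u$.

Let $\mathcal K$ be the closed linear span, in the uniform norm, of the functions $p(\cdot,\cdot,z,1)$ as $z$ varies. Let $\mathcal C$ be the set of measurable maps $z\mapsto\kappa_z\in\mathcal K$ that are uniformly bounded above and away from zero and satisfy
$$
\int\kappa_z(y,w)\,d\nu_Y(y)=p(w\mid Z=z,A=0)
$$
for all $w$ and almost all $z$.

**Theorem 4.1.** *Let Assumption 1 hold. Under Assumptions 2, 3G, 4(1) and 6, the identified set of the conditional density of $(Y(1),W)$ given $(Z,A=0)$ is $\mathcal C$. Hence the identified set of $\theta_1$ is*
$$
\Big\{E[AY]+E\Big[(1-A)\int y\,\kappa_Z\,d(\nu_Y\otimes\nu_W)\Big]:\ \kappa\in\mathcal C\Big\}.
$$
*These assumptions are compatible with $p$ if and only if $\mathcal C$ is nonempty.*

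No condition on the null spaces is needed, and $W$ may be discrete. When $Y$ and $W$ have finite support, $\mathcal K$ is the span of a family of observed vectors, and the constraints defining $\mathcal C$ are finite dimensional and linear for each $z$.

**Corollary 4.2.** *In Theorem 4.1, let $\mathcal C$ be nonempty. Then $\theta_1$ is point identified if and only if*
$$
\phi\in\mathcal K,\quad\int\phi\,d\nu_Y\equiv0\quad\Longrightarrow\quad\int y\,\phi\,d(\nu_Y\otimes\nu_W)=0. \tag{5}
$$
*If $W$ has finite support, (5) is equivalent to the existence of an outcome bridge.*

**Remark 4.1.** We do not characterize the sharp set when both completeness conditions are imposed and (2) fails, or in general when Assumption 6 is dropped. All our results use a nonatomic $Z$. Additional restrictions, such as a known finite number of latent classes or independence of $Y(a)$ and $W$ given $U$, define smaller models and can restore identification. See Kuroki and Pearl (2014) and Hu and Schennach (2008).

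## 5 Examples

### 5.1 A Probit Model

Let $U$ be uniform on $[-1,1]$. Given $U=u$, let all other variables be independent. The proxies $W$ and $Z$ are $N(u,1)$ truncated to $[-1,1]$, and
$$
P(A=1\mid U=u)=\Phi(u),\qquad P(Y(a)=1\mid U=u)=\Phi(a+u).
$$
Assumptions 1, 2, 3G and 6 hold. Assumptions 4(0), 4(1) and 5 follow from uniqueness of Laplace transforms.

To verify (2), let $f_0(w)+yf_1(w)\in\mathcal N_a$. By Assumption 4($a$), its conditional mean given $U$ vanishes in arm $a$. Thus
$$
F_0(u)+\Phi(a+u)F_1(u)=0,\qquad F_i(u)=\int_{-1}^1f_i(w)e^{uw-w^2/2}\,dw .
$$
All these functions are entire, so the identity holds on the imaginary axis. There $F_0(it)$ is bounded, while $|\Phi(a+it)|$ grows like $e^{t^2/2}/|t|$. Hence $F_1(it)=O(|t|e^{-t^2/2})$.

A measure whose Fourier transform decays this fast has an analytic density on $\mathbb R$. If it also has compact support, it is zero. Therefore $f_1=0$, and then $f_0=0$.

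Similarly, Assumption 5 shows that an element of $\mathcal M$ gives an identity $G_0+\Phi\,(G_1-G_0)=0$ between transforms of the same kind. So $\mathcal M=\{0\}$.

The treatment raises the success probability at every $u$. Yet, by Theorem 3.2, the same data are generated by complete structures with a negative average effect. The argument for $\mathcal N_1$ applies equally to finite signed measures, so by the Hahn–Banach theorem $\mathcal K$ contains all continuous functions. The identified set of $\theta_1$ is therefore $I_1$ in the model of Theorem 4.1 as well.

### 5.2 Identification without a Bridge

This example shows that the distinction between Assumptions 3 and 3G matters. Let $U$ be uniform on the circle, and for $0<r<1$ write
$$
P_r(t)=\sum_{k\in\mathbb Z}r^{|k|}e^{ikt}=\frac{1-r^2}{1-2r\cos t+r^2}.
$$
Given $U=u$, let all other variables be independent. The proxies have density $P_r(\cdot-u)$, the treatment is a fair coin, and $Y(a)$ is Bernoulli with mean $bP_r(u)$, where $0<b<(1-r)/(1+r)$.

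The Fourier coefficients of $P_r$ are nonzero, so Assumptions 4($a$) and 5 hold and $W$ is complete in each arm. An outcome bridge would have all Fourier coefficients equal to $b$, which is impossible in $L_2$. By Theorem 3.1, the identified set under Assumptions 2, 3 and 4($a$) is $I_a$.

Now consider trigonometric polynomials $f_1(w)=\sum_kc_ke^{ikw}$ with
$$
\sum_kc_kr^{|k|+k}=\sum_kc_kr^{|k|-k}=0 .
$$
These equations say that $E[f_1(W)\mid U=u]$ is divisible by $1-2r\cos u+r^2$. Then $E[Y(a)f_1(W)\mid U]$ is a trigonometric polynomial, and there is an $f_0$ with $f_0(w)+yf_1(w)\in\mathcal N_a$, taking real parts if necessary.

No nontrivial linear combination of the two constraint sequences is square summable. These $f_1$ are therefore dense in $L_2$. Letting $f_1\to1$ verifies the hypothesis of Proposition 2.1(iii), so $\theta_a$ is point identified under Assumptions 2, 3G and 4($a$).

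## 6 Appendix A: Notation and Preliminary Results

### 6.1 Notation

Write $V=(Y(0),Y(1),W)$ and $D=(Z,A)$, with values $v=(y_0,y_1,w)\in\mathcal V$ and $d=(z,a)\in\mathcal D$. Let $\nu_V=\nu_Y\otimes\nu_Y\otimes\nu_W$ and $\nu_D=\nu_Z\otimes\nu_A$. Unmarked integrals and norms refer to these measures. For a function $m(v,d)$, put
$$
m_V=\int m\,d\nu_D,\qquad(\mathsf Om)(y_a,w,z,a)=\int m\,d\nu_Y(y_{1-a}).
$$
If $m$ is the density of $(V,D)$, then $\mathsf Om$ is the density of the observables.

Let $\mathcal F$ denote one of the spaces
$$
\mathcal F_B=\{by+h(w):b\in\mathbb R,\ h\in L_2(W)\},\qquad\mathcal F_G=L_2(Y,W).
$$
Let $\Pi_a$ be the orthogonal projection of $L_2(\nu_V)$ onto $\{f(y_a,w):f\in\mathcal F\}$. For $\mathcal F_G$, it integrates out $y_{1-a}$. For $\mathcal F_B$, it integrates out $(y_0,y_1)$ and adds the projection on $y_a-\int y\,d\nu_Y$. In both cases it maps bounded functions to bounded functions.

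A *decomposition* of a bounded density $m$ is a representation
$$
m(v,d)=\sum_u\lambda_u\alpha_u(v)\beta_u(d).
$$
The labels $u$ form a countable set, each $\lambda_u$ is positive, and each $\alpha_u$ and $\beta_u$ is a bounded probability density. A decomposition defines a structure satisfying Assumption 3G. It has *margin* $\epsilon\in(0,1)$ if all $\alpha_u,\beta_u\ge\epsilon$.

An *$\eta$-modification* of a decomposition with margin $\epsilon$ is a decomposition, of a possibly different density, with three properties:

1. It retains the old labels, and multiplies their $\lambda_u$, $\alpha_u(v)$ and $\beta_u(d)$ by factors in $[1-\eta,1+\eta]$.
2. It adds finitely many labels, of total weight at most $\eta$.
3. It has margin $(1-\eta)\epsilon$.

For a label $j$ and a bounded function $h$ on $\mathcal D$, define
$$
R_j(h)=\sum_u\lambda_u\Big(1(u=j)-\int h\beta_u\Big)^2=E\Big[\big(1(U=j)-E[h(D)\mid U]\big)^2\Big].
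$$

A nonatomic probability space carries a sequence $\xi_k$ of independent symmetric signs. These are orthonormal and bounded, so $\int\xi_k\beta\to0$ for every integrable $\beta$.

### 6.2 Preliminary Results

**Lemma A1:** *Let $\mathcal K^*$ be a closed subspace of $C(\mathcal V)$. Let $m$ be a density, bounded above and away from zero, such that $d\mapsto m(\cdot,d)$ is a measurable map into $\mathcal K^*$. Then $m$ has a decomposition with positive margin in which the $\alpha_u$ belong to $\mathcal K^*$ and are uniformly bounded.*

**Proof of Lemma A1:** For small $\epsilon>0$, the density $\tilde m=(m-\epsilon m_V)/(1-\epsilon)$ lies between constants $0<c<C$. It takes values in $\mathcal K^*$ as a function of $d$, and $\tilde m_V=m_V$.

Since $\mathcal K^*$ is separable, there are countably valued measurable maps $\tilde m_n:\mathcal D\to\mathcal K^*$ with $\sup|\tilde m_n-\tilde m|\le c2^{-n-3}$. Put $g_n=(1-2^{-n})\tilde m_n$ for $n\ge0$. Then
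$$
\tilde m=\sum_{n\ge1}(g_n-g_{n-1}),\qquad\big|2^n(g_n-g_{n-1})-\tilde m\big|\le3c/8 .
$$
Each increment is thus a countable sum of terms $2^{-n}\phi(v)1(d\in B)$, with $\phi\in\mathcal K^*$ and $c/2\le\phi\le2C$.

Discard null sets $B$ and normalize. This gives $\tilde m=\sum_u\lambda_u\alpha_u\tilde\beta_u$ with $c/(4C)\le\alpha_u\le4C/c$. Finally, set $\beta_u=(1-\epsilon)\tilde\beta_u+\epsilon$. Then $\sum_u\lambda_u\alpha_u\beta_u=(1-\epsilon)\tilde m+\epsilon m_V=m$. $\blacksquare$

For the next lemma, let $\mathcal H$ be a linear space of bounded functions on $\mathcal D$. Suppose it contains a sequence $s_k$ such that
$$
|s_k|\le1,\qquad\int s_k=0,\qquad\int s_k^2=\sigma>0,\qquad\int s_k\beta\to0\ \text{ for all integrable }\beta .
$$
Let $\Pi$ be an orthogonal projection of $L_2(\nu_V)$ that maps bounded functions to bounded functions. Write $Th=\int m(\cdot,d)h(d)\,d\nu_D(d)$.

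**Lemma A2:** *Let $m$ have a decomposition with margin $\epsilon$. Fix a label $j$ and $\eta\in(0,1)$.*

*(i) Suppose $\Pi\alpha_j$ is in the $L_2$ closure of $\Pi T\mathcal H$. Then there are an $\eta$-modification and an $h\in\mathcal H$ for which $R_j(h)<\eta$. The old $\alpha_u$ are unchanged, and the new density is*
$$
m(v,d)+\zeta(v)s_k(d),\qquad\Pi\zeta=0,\quad|\zeta|\le\eta,
$$
*for some $k$ and $\zeta$.*

*(ii) Suppose $\Pi\alpha_j$ is in the uniform closure of $\Pi T\mathcal H$. Then, in addition, each new $\alpha_u$ can be taken in the linear span of $m_V$, $\Pi\alpha_j$ and $\Pi T\mathcal H$, with $|\alpha_u/m_V-1|\le\eta$.*

*The lemma also holds with the roles of $V$ and $D$ exchanged.*

**Proof of Lemma A2:** Nothing below distinguishes $V$ from $D$, which accounts for the last statement.

*Step 1: separate a product component.* This is the familiar splitting of a minorized kernel. Let $t=\eta\epsilon/4$. For the old labels put
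$$
\lambda_u^*=(1-t)\lambda_u,\qquad\beta_u^*=(\beta_u-t)/(1-t).
$$
Then $|\beta_u^*/\beta_u-1|\le\eta/3$, and
$$
m=\sum_u\lambda_u^*\alpha_u\beta_u^*+t\,m_V. \tag{6}
$$

*Step 2: solve the observable equation approximately.* Let $\delta\in(0,1)$, to be fixed below. Choose $h_0\in\mathcal H$ so that
$$
r=\lambda_j^*\alpha_j-Th_0,\qquad e=\Pi r
$$
satisfy $\|e\|_2\le\delta$. In case (ii), require $\sup|e|\le\delta$. Both $r$ and $e$ are bounded.

*Step 3: split the product component.* We construct finitely many weights $\omega_i>0$, bounded densities $\alpha_i\ge(1-\eta)\epsilon$ and numbers $\gamma_i$ such that
$$
\sum_i\omega_i\alpha_i=m_V,\qquad t\sum_i\omega_i\gamma_i\alpha_i=e,\qquad\sum_i\omega_i\gamma_i^2\le C\delta, \tag{7}
$$
where $C$ depends only on $\eta$ and $\epsilon$.

In case (i), put $\epsilon'=(1-\eta)\epsilon$ and
$$
\rho=\frac{m_V-\epsilon'}{1-\epsilon'},\qquad\psi=\frac{e-\epsilon'\int e}{t(1-\epsilon')\rho}.
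$$
Here $\rho$ is a density with $\rho\ge\eta\epsilon$. The function $\psi$ is bounded, and $\int\rho\psi^2\le C\delta^2$.

Draw $v$ from $\rho$, and round $\psi(v)/\delta$ at random to an adjacent integer $I$ so that $E[\delta I\mid v]=\psi(v)$. For the finitely many $i$ with $\omega_i=P(I=i)>0$, let $\rho_i$ be the density of $v$ given $I=i$. Set
$$
\alpha_i=(1-\epsilon')\rho_i+\epsilon',\qquad\gamma_i=\delta i .
$$
We have $\sum_i\omega_i\rho_i=\rho$, $\sum_i\omega_i\gamma_i\rho_i=\rho\psi$ and $\int\rho\psi=t^{-1}\int e$. These give the two identities in (7). The inequality follows from $\sum_i\omega_i\gamma_i^2\le\int\rho\psi^2+\delta^2$.

In case (ii), use two labels defined by
$$
\omega_\pm\alpha_\pm=\tfrac12\big(m_V\pm e/\sqrt\delta\big),\qquad\gamma_\pm=\pm\sqrt\delta/t .
$$
For small $\delta$, (7) and the additional conclusions of (ii) hold, since $m_V\ge\epsilon$.

Give the new labels $\lambda_i^*=t\omega_i$ and $\beta_i^*=1$, and put $\gamma_u=0$ on the old labels. By (6) and (7), the enlarged family $(\lambda_u^*,\alpha_u,\beta_u^*)$ is a decomposition of $m$. Fix $\delta$ small enough that $\sum_u\lambda_u^*\gamma_u^2<\eta$, with sums now running over all labels. Define the bounded sequence
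$$
c_u=1(u=j)-\int h_0\beta_u^*-\gamma_u .
$$
Then
$$
\sum_u\lambda_u^*c_u\alpha_u=r-e=(I-\Pi)r. \tag{8}
$$

*Step 4: add an oscillation.* Choose $\tau>0$ with $\tau\sup_u|c_u|\le\eta\epsilon/2$ and $\tau\sup|r-e|\le\eta$. Set
$$
\beta_u'=\beta_u^*+\tau c_us_k,\qquad h=h_0+\frac{s_k}{\tau\sigma}.
$$
Each $\beta_u'$ is a density, and $(\lambda_u^*,\alpha_u,\beta_u')$ is an $\eta$-modification. By (8), it decomposes $m+\zeta s_k$ with $\zeta=\tau(I-\Pi)r$. Moreover,
$$
1(u=j)-\int h\beta_u'=\gamma_u-\tau c_u\int h_0s_k-\frac1{\tau\sigma}\int s_k\beta_u^* .
$$
The last two terms are bounded uniformly in $u$ and $k$, and tend to zero for each $u$ as $k\to\infty$. By dominated convergence, $R_j(h)\to\sum_u\lambda_u^*\gamma_u^2<\eta$. Take $k$ large. $\blacksquare$

**Lemma A3:** *Let Assumption 1 hold, and let $m_0$ satisfy the conditions of Lemma A1 with $\mathsf Om_0=p$. Let $S\subseteq\{0,1\}$, and suppose $\mathcal N_a\cap\mathcal F=\{0\}$ for $a\in S$. Then there is a structure with countable $U$ that generates $p$, has the same $(\theta_0,\theta_1)$ as $m_0$, and satisfies Assumptions 2, 3 and 4($a$) for $a\in S$.*

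*If $\mathcal F=\mathcal F_G$, it satisfies Assumption 3G. If $\nu_W$ has no atoms and $\mathcal M=\{0\}$, it can be chosen to satisfy Assumption 5 as well.*

**Proof of Lemma A3:** Start with the decomposition from Lemma A1, of margin $\epsilon$. Use even integers for its labels, and unused odd integers for labels added later.

A *task* is a pair consisting of an integer $j$ and one of the required completeness conditions. List the tasks so that each occurs infinitely often, and skip a task if $j$ is not yet a label. Perform the $n$th task by applying Lemma A2(i) with tolerance $\eta_n$ and the following choices.

- For Assumption 4($a$), take $\Pi=\Pi_a$. Let $\mathcal H$ be the bounded functions on $\mathcal D$ that vanish outside arm $a$. Let $s_k$ equal $\xi_k(z)$ on that arm and zero elsewhere.
- For Assumption 5, exchange $V$ and $D$. Take $\Pi$ to be the identity, $\mathcal H$ the bounded functions of $w$, and $s_k=\xi_k(w)$.

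*The lemma applies at every stage.* A step of the second kind leaves the density unchanged. A step of the first kind adds $\zeta s_k$, which is supported on arm $a$ and has $\Pi_a\zeta=0$ and $\int s_k=0$. Consequently $m_V$ never changes. Neither do the functions
$$
z\mapsto\int f(y_a,w)\,m(v,z,a)\,d\nu_V(v),\qquad f\in\mathcal F,\ a=0,1. \tag{9}
$$
Since $L_2(W)\subset\mathcal F$, the distribution of $(W,D)$ is also preserved.

For a task of the first kind, (9) shows that any $f\in\mathcal F$ orthogonal to $\Pi_aT\mathcal H$ belongs to $\mathcal N_a$, and so is zero. For a task of the second kind, any function orthogonal to $T\mathcal H$ belongs to $\mathcal M$, and so is zero. In both cases the range is dense, as Lemma A2(i) requires.

*Passage to the limit.* Let $h_n$ be the function obtained at step $n$, and let $H_n=\sup|h_n|$. Choose
$$
\eta_1=\epsilon^2/8,\qquad\eta_{n+1}=\frac{\eta_n}{2(1+H_n)^2}.
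$$
Step $n$ changes the joint density $\lambda_u\alpha_u\beta_u$ of $(U,V,D)$ by at most $8\eta_n$ in $L_1$, so these densities converge. For each label, $\lambda_u$ converges to a positive number, and $\alpha_u$ and $\beta_u$ converge uniformly. The limit is a decomposition of a density $m_\infty$, with margin $\epsilon/2$, and
$$
|m_\infty-m_0|\le\sum_n\eta_n\le\epsilon^2/4 .
$$
The margin gives $P(A=a\mid U)\ge\epsilon/4$, which is Assumption 2.

An $\eta$-modification changes $R_j(h)$ by at most $4(1+\sup|h|)^2\eta$. Also $\sum_{i>n}\eta_i\le\eta_n/(1+H_n)^2$. Hence, in the limit, $R_j(h_n)\le5\eta_n$ for the label $j$ of task $n$. Thus $\inf_{h\in\mathcal H}R_j(h)=0$ for every label and every required condition.

Suppose $g\in L_2(U)$ and $E[g(U)\mid Z,A=a]=0$, where $a\in S$. Then $E[g(U)h(D)]=0$ for all $h$ in the corresponding $\mathcal H$. By the Cauchy–Schwarz inequality,
$$
\lambda_j|g(j)|=\Big|E\Big[g(U)\big(1(U=j)-E[h(D)\mid U]\big)\Big]\Big|\le E[g(U)^2]^{1/2}R_j(h)^{1/2}.
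$$
So $g=0$, which proves Assumption 4($a$). The same argument proves Assumption 5.

*Matching the data.* Put $\Delta=\mathsf O(m_\infty-m_0)$. If $\mathcal F=\mathcal F_G$, then (9) gives $\Delta=0$. The limit structure then generates $p$ and satisfies Assumption 3G. It has the required means because $m_V$ was preserved.

If $\mathcal F=\mathcal F_B$, regard $\Delta(\cdot,z,a)$ as a function of $v$ that does not depend on $y_{1-a}$. By (9), it is orthogonal to $y_a$ and to all functions of $w$. Since $\nu_V$ is a product measure, it is also orthogonal to $y_{1-a}$.

Let $p_D=\sum_u\lambda_u\beta_u\ge\epsilon/2$ be the observed density of $D$. Give $(U,V,D)$ the density
$$
\lambda_u\beta_u(d)\Big\{\alpha_u(v)-\frac{\Delta(v,d)}{p_D(d)}\Big\}.
$$
This is nonnegative, because $|\Delta|/p_D\le\epsilon/2\le\alpha_u$. Its observable density is $\mathsf Om_\infty-\Delta=p$.

The correction does not change the distribution of $(U,W,D)$ or the conditional means of $Y(0)$ and $Y(1)$ given $(U,D)$. Assumptions 2 and 3, the completeness conditions and the values $(\theta_0,\theta_1)$ are therefore preserved. $\blacksquare$

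## 7 Appendix B: Proofs of Main Results

**Proof of Proposition 2.1:** By Assumptions 2 and 3,
$$
E[(\bar y-Y(a))1(A\ne a)]=E\big[(\bar y-E[Y(a)\mid U])P(A\neq a\mid U)\big]\ge\epsilon(\bar y-\theta_a).
$$
The right side is positive, because Assumption 1 gives $P(Y<\bar y,A=a)>0$. The same argument at $\underline y$ shows that $\theta_a\in I_a$.

For (i), let $g(U)=E[Y(a)-h(W)\mid U]$. Assumption 3 and (1) give $E[g(U)\mid Z,A=a]=0$. Hence $g=0$, and $\theta_a=E[h(W)]$.

For (ii), let $\ell(Z,A)=1(A=a)q(Z)-1$ and $g(U)=E[\ell(Z,A)\mid U]$. Then $E[g(U)\mid W]=0$, so $g=0$. By Assumption 3, $E[\ell(Z,A)Y(a)]=0$, which is the claim.

For (iii), Assumptions 1, 2 and 3G give, for every $f\in L_2$,
$$
E[f(Y(a),W)^2]\le\epsilon^{-1}E[f(Y,W)^21(A=a)]\le C\|f\|_2^2 .
$$
As in (i), $E[f_k(Y(a),W)\mid U]=0$. Therefore $|\theta_a-E[h_k(W)]|\le C^{1/2}\|y-f_k-h_k\|_2\to0$. $\blacksquare$

**Proof of Theorem 3.1:** Part (i) and the inclusion of the identified set in $I_a$ follow from Proposition 2.1.

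Fix $\mu_0,\mu_1\in(\underline y,\bar y)$. Exponential tilting of $\nu_Y$ gives continuous, strictly positive densities $\pi_0,\pi_1$ with these means. For both values of $a$, define
$$
m_0(y_0,y_1,w,z,a)=p(y_a,w,z,a)\,\pi_{1-a}(y_{1-a}). \tag{10}
$$
This density satisfies the conditions of Lemma A1 with $\mathcal K^*=C(\mathcal V)$. It has $\mathsf Om_0=p$ and $\theta_a=E[Y1(A=a)]+\mu_aP(A\ne a)$.

Suppose no outcome bridge exists for arm $a$, and let $by+h(w)\in\mathcal N_a$. If $b\ne0$, then $-h/b$ is a bridge. So $b=0$, and completeness of $W$ gives $h=0$. Thus $\mathcal N_a\cap\mathcal F_B=\{0\}$. Lemma A3 with $S=\{a\}$ now yields every point of $I_a$. $\blacksquare$

**Proof of Theorem 3.2:** Apply Lemma A3 to (10), with $\mathcal F=\mathcal F_G$, $S=\{0,1\}$ and Assumption 5 required. This yields every point of $I_0\times I_1$. Proposition 2.1 gives the reverse inclusion.

The lengths of $I_0$ and $I_1$ add up to $\bar y-\underline y$. Both intervals contain $E[Y]$, as is seen by taking $\mu=E[Y\mid A\neq a]$. Hence zero belongs to their difference. $\blacksquare$

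**Proof of Proposition 3.3:** The densities satisfying Assumption 1 form an open subset of a closed affine space of continuous functions, and so a Baire space. We have $\mathcal N_a=\{0\}$ if and only if the compact operator
$$
T_p\ell=\int p(\cdot,\cdot,z,a)\ell(z)\,d\nu_Z(z)
$$
has dense range. Let $\phi$ run through a countable set of continuous functions that is dense in $L_2(Y,W)$. For each $\phi$ and $n$, the set of $p$ for which $\phi$ is at distance less than $1/n$ from the range of $T_p$ is open. We show that it is dense.

Choose continuous $s_k(z)$ with $|s_k|\le2$, $\int s_k=0$ and $\|s_k-\xi_k\|_2\to0$. Obtain $p_k$ by adding $\tau\phi(y,w)s_k(z)$ to $p$ on arm $a$. For small $\tau>0$, this is an admissible density within $2\tau\sup|\phi|$ of $p$. As $k\to\infty$,
$$
T_{p_k}(s_k/\tau)=T_ps_k/\tau+\|s_k\|_2^2\,\phi\longrightarrow\phi .
$$
This proves density. For $\mathcal M$, use perturbations $\tau\phi(z,a)s_k(w)$ in the same way. Baire's theorem completes the proof. $\blacksquare$

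**Proof of Theorem 4.1:** Take a structure satisfying the assumptions, and let $\alpha(\cdot\mid u)$ be the density in Assumption 6. By separability and the Hahn–Banach theorem, $\mathcal K$ is the common kernel of countably many finite signed measures $\chi_i$.

For almost every $z$, the function $E[\alpha(\cdot\mid U)\mid Z=z,A=1]$ is a continuous version of the observed conditional density of $(Y,W)$. It is thus proportional to $p(\cdot,\cdot,z,1)$. Consequently the bounded function $g_i(u)=\int\alpha(\cdot\mid u)\,d\chi_i$ satisfies $E[g_i(U)\mid Z,A=1]=0$.

Assumption 4(1) gives $g_i(U)=0$ a.s. for every $i$, so $\alpha(\cdot\mid U)\in\mathcal K$ a.s. The counterfactual density $\kappa_z=E[\alpha(\cdot\mid U)\mid Z=z,A=0]$ then belongs to $\mathcal K$. It is bounded above and away from zero and has the observed $W$-marginal. Hence $\kappa\in\mathcal C$.

Conversely, fix $\kappa\in\mathcal C$ and define
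$$
m_0(v,z,1)=p(y_1,w,z,1),\qquad m_0(v,z,0)=p(y_0,w,z,0)\,\frac{\kappa_z(y_1,w)}{p(w\mid Z=z,A=0)} .
$$
Then $\mathsf Om_0=p$, and the counterfactual density under $m_0$ is $\kappa$.

Take $\mathcal F=\mathcal F_G$ and $\mathcal K^*=\{\phi\in C(\mathcal V):\Pi_1\phi\in\mathcal K\}$. This closed space contains $\mathcal K$, viewed as a space of functions of $(y_1,w)$. It also contains the functions $m_0(\cdot,d)$ and their average $m_V$. Lemma A1 gives a decomposition whose $\alpha_u$ lie in $\mathcal K^*$ and are uniformly bounded.

Run the iteration in the proof of Lemma A3 with tasks for Assumption 4(1) only, using Lemma A2(ii). At every stage the observable density is $p$. Hence $\Pi_1T\mathcal H$ consists of the functions $\int p(\cdot,\cdot,z,1)\ell(z)\,d\nu_Z(z)$ with $\ell$ bounded. These are uniformly dense in $\mathcal K$, because $p$ is continuous and $\nu_Z$ has full support. So Lemma A2(ii) applies to any label with $\alpha_j\in\mathcal K^*$.

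Each step leaves the old $\alpha_u$ unchanged. It adds only densities in $\mathcal K^*$ that lie within factors $1\pm\eta_n$ of the fixed function $m_V$. Thus all $\alpha_u$ remain in $\mathcal K^*$, the iteration can continue, and the limit satisfies Assumption 6.

As in Lemma A3, the limit generates $p$ and satisfies Assumptions 2, 3G and 4(1). The density of $(V,D)$ is altered only on arm 1, so the counterfactual density is still $\kappa$. $\blacksquare$

**Proof of Corollary 4.2:** The difference of two elements of $\mathcal C$ is, for almost every $z$, a function $\phi\in\mathcal K$ with $\int\phi\,d\nu_Y\equiv0$. So (5) implies point identification. If some $\phi$ violates (5), then $\kappa_z+\tau\phi$ defines an element of $\mathcal C$ for small $|\tau|$, and it changes $\theta_1$.

If $W$ has finite support, the map $\phi\mapsto\int\phi\,d\nu_Y$ has finite dimensional range. Condition (5) says that $\phi\mapsto\int y\phi$ factors through this map on $\mathcal K$. Equivalently, there is an $h$ with $\int(y-h(w))\phi=0$ for all $\phi\in\mathcal K$. By the definition of $\mathcal K$ and continuity of $p$, this is equation (1). $\blacksquare$
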